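\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\grd}{\mathfrak{g}^r_d}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\rgn}{\mathcal{R}_{g,n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\gon}{gon}

\begin{document}

\title[Brill-Noether non-existence for cyclic covers]
{An elementary proof of Brill-Noether non-existence for cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Schwarz says that the source of a general \'etale cyclic cover has no $\grd$ with Brill-Noether number less than $-r$. We give a short proof, valid for all genera, all covering degrees and all $r,d$. We sew handles onto the Riemann sphere in a rotationally symmetric pattern and show that the resulting smooth curves have no such series once the handles are thin. This takes only Riemann-Roch, basic function theory and a count of the roots of one determinant. Limit linear series, admissible covers and the classical Brill-Noether theorem are not used.
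\end{abstract}

\maketitle

\section{Introduction and main results}

We work over $\C$. By the Brill-Noether theorem, a general curve of genus $g$ has a $\grd$, that is, a linear series of degree $d$ and dimension $r$, exactly when
\begin{equation}\label{rho}
\rho(g,r,d):=g-(r+1)(g-d+r)=(r+1)(d-r)-rg
\end{equation}
is non-negative. The non-existence half was proved by Griffiths and Harris \cite{gh}.

This paper concerns the analogue of that half for \emph{cyclic covers}, by which we mean \'etale Galois covers $\tC\to C$ of smooth connected projective curves with cyclic group. If $C$ has genus $g$ and the degree is $n$, then $\tC$ has genus $\tg=n(g-1)+1$. We give a new proof of the following result.

\begin{theorem}[Schwarz {\cite[Theorem 1.1]{sch}}]\label{main}
Let $\tC\to C$ be a general cyclic cover of degree $n$ of a curve of genus $g\geq1$. Then $\tC$ has no $\grd$ with
\begin{equation}\label{hyp}
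\rho(\tg,r,d)<-r.
\end{equation}
\end{theorem}

Throughout we write $m:=n(g-1)=\tg-1$. By \eqref{rho}, condition \eqref{hyp} is the same as
\begin{equation}\label{hyp2}
(r+1)(d-r)<rm.
\end{equation}
For $r=1$ the theorem says $\gon(\tC)\geq(\tg+1)/2$.

Our examples are smoothings of the irreducible nodal curve
\begin{equation}\label{nodal}
\PP^1\big/\bigl(0\sim\infty,\ \ \zeta\sim2\zeta\ \text{ for all }\zeta\text{ with }\zeta^m=1\bigr),
\end{equation}
on which the $n$th roots of unity act by rotation. From a $\grd$ on each smoothing we obtain a limit map $f=(P_0:\dots:P_r)\colon\PP^1\to\PP^r$. Every $\zeta$ with $f(\zeta)\neq f(2\zeta)$ costs $f$ at least one unit of degree. Every other $\zeta$ gives $r$ non-zero roots of the polynomial $\det\bigl(P_j(2^iz)\bigr)$. Under \eqref{hyp2} this is more roots than the polynomial can have.

Let us compare this with earlier work. Schwarz degenerates to an admissible cover whose source is $\PP^1/(0\sim\infty)$ with $n$ copies of a general curve of genus $g-1$ attached. She then applies limit linear series on tree-like curves, the pointed Brill-Noether theorem of Eisenbud and Harris \cite[Proposition 1.2]{eh2}, and the Pl\"ucker formula. We know of no other proof for all $n$. For $n=2$, D'Evangelista and Lelli-Chiesa \cite{dl} observe that one can instead use Welters' degeneration and a result of Farkas on $2$-pointed elliptic curves. The case $n=2$, $r=1$ is due to Aprodu and Farkas \cite{af}, whose result also shows that $\rho=-r$ does occur. The proof below needs neither compactified moduli spaces nor a theory of linear series on singular curves, and it assumes no form of the Brill-Noether theorem. In fact it proves the classical non-existence statement as well (Remark \ref{classical}).

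Several of its ideas are borrowed. The rotation of a node $0\sim\infty$ and the reduction to one example are taken from \cite{sch}. Specialization to rational nodal curves goes back to Castelnuovo and Severi and was made rigorous by Kleiman \cite{kl}; Steps 2 and 3 below prove a version of that specialization directly. The sewing construction and the limiting behaviour of differentials are classical, see \cite[Chapter III]{fay}. Our root count imitates the Wronskian count of Eisenbud and Harris for cuspidal rational curves \cite{eh1}. Discrete Wronskians, with an additive shift, are studied in \cite{mtv}, and are related to secants of the rational normal curve in \cite[Section 3.1]{sec}. What we add is the choice \eqref{nodal}. Because all the pairs $\zeta,2\zeta$ are related by the same dilation, a discrete Wronskian replaces the general position argument of \cite{gh}. Because dilations commute with rotations, this is compatible with the cyclic action.

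Like \cite{sch}, we make no claim in positive characteristic.

Section 2 states the two standard facts about moduli that we use, constructs the covers and counts the roots of the determinant. Section 3 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

If $g=1$ or $r=0$, then \eqref{hyp2} reads $d<r$, and no curve has such a $\grd$. So from now on $g\geq2$ and $r\geq1$.

\subsection{The moduli space $\rgn$}\label{moduli}

The word ``general'' in Theorem \ref{main} refers to the moduli space $\rgn$ of cyclic covers of degree $n$ of curves of genus $g$. To pass from one cover to the general one we need the following.
\begin{enumerate}
\item[(a)] The space $\rgn$ is irreducible. It is an image of the moduli space of curves with a full symplectic level $n$ structure, which is irreducible by \cite[Section 5]{dm}.
\item[(b)] The curves having a $\grd$ form a Zariski closed subset of $\mathcal M_{\tg}$, see \cite[Chapter XXI]{acg}.
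\end{enumerate}

\subsection{A sphere with symmetric handles}\label{sew}

Let $S\subset\PP^1$ be the union of the $m+1$ disjoint \emph{pairs}
\[
\{0,\infty\}\qquad\text{and}\qquad\{\zeta,2\zeta\},\quad\zeta^m=1.
\]
At the points of $S$ we use the coordinates
\[
u_0=z,\qquad u_\infty=1/z,\qquad u_a=z/a-1\quad(a\neq0,\infty).
\]
Fix $\ve>0$ such that the closed discs $\{|u_a|\leq2\ve\}$, $a\in S$, are disjoint. For $0<\delta\leq2\ve$ let $\Omega_\delta$ be $\PP^1$ with the open discs $\{|u_a|<\delta\}$ removed.

For $0<t<\ve$ we form a surface $X_t$ from $\Omega_t$ by sewing, for each pair $\{a,b\}$, the circle $|u_a|=t$ to the circle $|u_b|=t$ by the rule
\begin{equation}\label{glue}
u_au_b=t^2.
\end{equation}
For $t<\delta\leq2\ve$ the collars $\{t\leq|u_a|\leq\delta\}$ and $\{t\leq|u_b|\leq\delta\}$ join to form the \emph{neck} $A_{ab}(\delta)\subset X_t$. It is the annulus $t^2/\delta\leq|u_a|\leq\delta$ in the holomorphic coordinate $u_a=t^2/u_b$. Thus $X_t$ is a compact connected Riemann surface, hence a smooth projective curve, and its genus is $m+1=\tg$. Any compact subset of $\PP^1\setminus S$ can be regarded as a subset of $X_t$ for all small $t$.

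\begin{lemma}\label{cover}
The curve $X_t$ is a cyclic cover of degree $n$ of a curve of genus $g$.
\end{lemma}

\begin{proof}
Let $\xi^n=1$. Since $n$ divides $m$, the rotation $z\mapsto\xi z$ permutes the pairs. It multiplies $u_0$ by $\xi$ and $u_\infty$ by $\xi^{-1}$, and $u_{\xi a}(\xi z)=u_a(z)$ for $a\neq0,\infty$. So it preserves $\Omega_t$ and the relations \eqref{glue}, and induces an automorphism of $X_t$. For $\xi\neq1$ the rotation fixes no point of $\Omega_t$. Nor does it carry a boundary circle to the circle sewn to it, since $|a|\neq|b|$ for every pair $\{a,b\}$. Hence the $n$th roots of unity act freely on $X_t$. The quotient has genus $m/n+1=g$ by Riemann-Hurwitz.
\end{proof}

\subsection{A discrete Wronskian}

A \emph{non-degenerate map $f\colon\PP^1\to\PP^r$ of degree $e$} is a map $(P_0:\dots:P_r)$ given by linearly independent polynomials with no common root and with $\max_j\deg P_j=e$.

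\begin{lemma}\label{wr}
Let $f$ be such a map, and suppose that $f(\zeta)=f(2\zeta)$ for $k$ distinct points $\zeta$ of the unit circle. Then $rk\leq(r+1)(e-r)$.
\end{lemma}

\begin{proof}
After a linear change of coordinates in $\PP^r$, the $P_j$ have distinct degrees. Put
\[
W(z):=\det\bigl(P_j(2^iz)\bigr)_{0\leq i,j\leq r}.
\]
This is multilinear in $P_0,\dots,P_r$. On monomials $z^{c_0},\dots,z^{c_r}$ it is the Vandermonde determinant
\[
z^{c_0+\dots+c_r}\prod_{i<j}(2^{c_j}-2^{c_i}),
\]
which is non-zero exactly when the $c_j$ are distinct. The leading terms of the $P_j$ therefore contribute a non-zero term of higher degree than all others, so $W\neq0$. Moreover, every exponent occurring in $W$ lies between $0+1+\dots+r$ and $(e-r)+\dots+(e-1)+e$. These bounds differ by $(r+1)(e-r)$, so $W$ has at most $(r+1)(e-r)$ non-zero roots.

If $f(\zeta)=f(2\zeta)$ and $0\leq i<r$, then rows $i$ and $i+1$ of the matrix are proportional at $z=2^{-i}\zeta$. This gives $rk$ non-zero roots of $W$, and they are distinct because $|\zeta|=1$.
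\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $g,n,r,d$ satisfying \eqref{hyp}.

\medskip
\noindent\emph{Step 1: Reduction to the curves $X_t$.}
\smallskip

By (a) and (b) of Section \ref{moduli}, the covers whose source has no $\grd$ form an open subset of $\rgn$, which is dense unless it is empty. By Lemma \ref{cover} it is therefore enough to show:
\begin{center}
\emph{For all sufficiently small $t$, the curve $X_t$ has no $\grd$.}
\end{center}
Suppose instead that $X_t$ has a $\grd$, say $(L_t,V_t)$, for all $t$ in a sequence tending to $0$. From now on $t$ runs through this sequence, and we pass to subsequences without changing notation.

\medskip
\noindent\emph{Step 2: The limit map.}
\smallskip

Since $\rho(\tg,r,d)<0$, Riemann-Roch gives $h^0(K_{X_t}\otimes L_t^{-1})\geq\tg-d+r>0$. Multiplication by a non-zero section of this bundle identifies $V_t$ with a space of holomorphic differentials on $X_t$. Choose a basis $\omega_{0,t},\dots,\omega_{r,t}$ of this space which is orthonormal for the Hermitian product
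\[
\langle\alpha,\beta\rangle=\sqrt{-1}\int_{\Omega_\ve}\alpha\wedge\overline\beta.
\]
By the mean value inequality, the $\omega_{j,t}$ are bounded independently of $t$ on $\Omega_{2\ve}$, a compact subset of the interior of $\Omega_\ve$. On a neck $A_{ab}(2\ve)$ write
\[
\omega_{j,t}=h_{j,t}\,\frac{du_a}{u_a}=-h_{j,t}\,\frac{du_b}{u_b}
\]
with $h_{j,t}$ holomorphic. The boundary circles $|u_a|=2\ve$ and $|u_b|=2\ve$ lie in $\Omega_{2\ve}$. So by the maximum principle $h_{j,t}$ is bounded on the whole neck, independently of $t$.

By Montel's theorem we may now assume that each $\omega_{j,t}$ converges, uniformly on compact subsets of $\PP^1\setminus S$, to a holomorphic differential $\omega_j$. The bound on $h_{j,t}$ shows that $\omega_j$ has at most simple poles at $S$, so it is rational. The $\omega_j$ are still orthonormal, hence linearly independent. Removing their common factor, we get a non-degenerate map
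\[
f=(\omega_0:\dots:\omega_r)\colon\PP^1\to\PP^r.
\]
Let $e$ be its degree.

\medskip
\noindent\emph{Step 3: Counting poles.}
\smallskip

We claim that
\begin{equation}\label{claim}
e\leq d,\quad\text{and}\quad f(a)\neq f(b)\ \text{ for at most $d-e$ pairs }\{a,b\}.
\end{equation}

The preimage under $f$ of a general hyperplane consists of $e$ distinct points $p_1,\dots,p_e$ outside $S$. Applying one invertible matrix, independent of $t$, to all our bases, we may assume that this hyperplane is $x_0=0$. (Orthonormality is no longer needed.) Consider the $\C^r$-valued meromorphic functions
\[
\vp_t=\Bigl(\frac{\omega_{1,t}}{\omega_{0,t}},\dots,\frac{\omega_{r,t}}{\omega_{0,t}}\Bigr)\ \text{ on }X_t,
\qquad
\vp=\Bigl(\frac{\omega_1}{\omega_0},\dots,\frac{\omega_r}{\omega_0}\Bigr)\ \text{ on }\PP^1.
\]
The poles of $\vp$ are $p_1,\dots,p_e$. The function $\vp_t$ has at most $d$ poles, because each of them is a zero of the section of $L_t$ corresponding to $\omega_{0,t}$. Outside the finite set consisting of $S$ and the zeros of $\omega_0$, we have $\vp_t\to\vp$ locally uniformly.

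Choose $\delta\in(0,\ve)$ and closed discs $B_i$ centred at the $p_i$, so that the $B_i$ and the discs $\{|u_a|\leq\delta\}$ are all disjoint and their boundary circles avoid this finite set. For small $t$, every $B_i$ contains a pole of $\vp_t$. Otherwise the maximum principle would bound a subsequence of the $\vp_t$ uniformly on $B_i$, and $\vp$ could not have a pole at $p_i$.

Hence $e\leq d$, and at most $d-e$ of the necks $A_{ab}(\delta)$ contain a pole of $\vp_t$. Passing to a subsequence, we may assume that these are the same necks for all $t$. On any other neck $\vp_t$ is holomorphic, and Cauchy's theorem gives
\[
\oint_{|u_a|=\delta}\vp_t\,\frac{du_a}{u_a}=\oint_{|u_b|=\delta}\vp_t\,\frac{du_b}{u_b},
\]
each circle being positively oriented in its own coordinate. Let $t\to0$. As $\vp$ is holomorphic on the discs $\{|u_a|\leq\delta\}$ and $\{|u_b|\leq\delta\}$, Cauchy's formula yields $\vp(a)=\vp(b)$, that is, $f(a)=f(b)$. This proves \eqref{claim}.

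\medskip
\noindent\emph{Step 4: The estimate.}
\smallskip

Let $k$ be the number of $m$th roots of unity $\zeta$ with $f(\zeta)=f(2\zeta)$. By \eqref{claim} we have $m\leq k+(d-e)$ and $d-e\geq0$. Lemma \ref{wr} now gives
\[
rm\leq rk+r(d-e)\leq(r+1)(e-r)+r(d-e)\leq(r+1)(d-r).
\]
This contradicts \eqref{hyp2}, and Theorem \ref{main} is proved. \qed

\begin{remark}\label{classical}
The handle at $\{0,\infty\}$ serves only to make the action free. It raises the genus by one and contributes no roots in Lemma \ref{wr}, which accounts for the $-r$ in \eqref{hyp}. If we omit it, the surfaces have genus $m$, where $m\geq1$ may be arbitrary. Steps 2--4 then show that for small $t$ they have no $\grd$ with $\rho(m,r,d)<0$. This gives the non-existence half of the classical Brill-Noether theorem.
\end{remark}

\end{document}
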